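\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\pH}{{}^{p}\!H}
\newcommand{\pD}{{}^{p}\!D}
\newcommand{\prim}{\mathrm{prim}}
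\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\title{Mixed Motives as Limits of Cubic Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $k$ be a subfield of $\C$. By a motive we mean a mixed motive in the sense of Nori, with rational coefficients. A \emph{motivic local system} on a smooth $k$-variety $S$ is a constructible Nori motive on $S$ whose Betti realization is locally constant. When $S=\Spec k$ this is just a motive, for example the relative cohomology $H^i(X,D)$ of a pair of varieties.

For $n\geq 1$, let $B$ be the affine space of cubic forms in $n+2$ variables. For $F\in B$, let $X_F\subset\PP^{n+1}$ be its zero scheme. Let $j:B^\circ\hookrightarrow B$ be the locus of smooth cubics. It carries a pure motivic local system $\cV$ with fibres
\[
\cV_F=H^n_{\prim}(X_F).
\]
The stalk of $R^0j_*\cV$ at any $F\in B$ is the part of $\cV$ fixed by the local monodromy group at $F$.

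If $F\in B(k)$ and $G\in B^\circ(k)$, the general member of the pencil $X_{F+tG}$ is smooth. Its primitive cohomology has a limit motive at $t=0$ \cite{Ayo}. We write $I(F,G)$ for the submotive of monodromy invariants. It is the stalk at $t=0$ of the underived direct image of $\cV$ from the smooth members of the pencil.

We show that every motive, and every family of motives over an affine base, is contained in these invariants.

\begin{theorem}\label{main}
Let $S$ be a smooth connected affine $k$-variety and let $M$ be a motivic local system on $S$. There are integers $n\geq1$ and $r$, a morphism $F:S\to B$, and an injection of motivic sheaves
\[
M(-r)\hookrightarrow F^*R^0j_*\cV .
\]
If $S=\Spec k$, then $F$ can be chosen so that, for every smooth cubic $G$ over $k$, the motive $M(-r)$ is a submotive of $I(F,G)$, and hence of the limit motive of the pencil $X_{F+tG}$.
\end{theorem}

\begin{remark}
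The twist is needed, since $I(F,G)$ has weights between $0$ and $n$. The statement fails over complete curves, even for maps to the projectivization of $B$ (Remark \ref{complete}). Cubics can be replaced by hypersurfaces of any fixed degree at least $3$ (Remark \ref{degree}).
\end{remark}

Kato, Nakayama and Usui \cite{KNU} showed that a graded-polarizable variation of mixed Hodge structure embeds, locally on the base, in a logarithmic variation of pure Hodge structure. They proposed the analogous statement for motives, that every mixed motive is a subobject of the limit of a degenerating pure motive, as a way to construct mixed motives from logarithmic pure ones. Theorem \ref{main} proves this for Nori motives. The pure motives can be taken from one explicit sequence of families, and the base does not have to be shrunk.

Earlier results of a similar kind concern generation or subquotients. Nori's basic lemma presents motives as subquotients of the cohomology of affine pairs \cite{HMS}, and Fres\'an and Jossen \cite{FJ} improve subquotients to quotients. Ayoub \cite{Ayo} uses degenerations of smooth hypersurfaces to reduce Schur finiteness of all motives to that of hypersurfaces. Petrov \cite{Pet} realizes semisimple geometric Galois representations as subquotients of the functions on the pro-algebraic fundamental group of $\PP^1-\{0,1,\infty\}$.

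Over a $p$-adic field one need not pass to the limit. It is enough to take $t$ close to $0$.

\begin{corollary}\label{padic}
Let $K$ be a finite extension of $\Q_p$, let $\ell\neq p$, and let $M$ be a motive over $K$. There are $n,r$ and a cubic form $F$ over $K$ with the following property. For every smooth cubic $G$ over $K$ and all sufficiently small $t\in K^\times$, the $G_K$-representation $M_\ell(-r)$ is a subrepresentation of $H^n_{\prim}(X_{F+tG,\overline K},\Q_\ell)$.
\end{corollary}

The proof also gives a normal form for periods, with no boundary terms.

\begin{corollary}\label{periods}
Every period of a motive over $k$ can be written as
\[
(2\pi i)^{a}\int_\gamma\omega ,
\]
where $a\in\Z$, $\omega$ is an algebraic form of top degree on the complement of a cubic hypersurface in a projective space over $k$, and $\gamma$ is a closed cycle in that complement.
\end{corollary}

Theorem \ref{main} follows from two results, which we now describe. The first places a motive in the lowest cohomology of an affine complete intersection. The second carries that cohomology into a singular cubic, and from there to the nearby smooth ones.

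\subsection{Affine Complete Intersections}

\begin{definition}
A \emph{complete intersection of virtual dimension $d$} is a closed subscheme $Y\subset\A^m$ together with $m-d$ equations defining it. The equations need not form a regular sequence. For a morphism $f:Y\to\A^N$ put
\[
C_f=f_!\Q[d].
\]
A perverse motive on $\A^N$ is \emph{embeddable} if it is a subobject of $\pH^0(C_f)(r)$ for some $f$ and $r$.
\end{definition}

\begin{theorem}\label{embed}
Every subquotient of an embeddable perverse motive is embeddable. If $u:U\hookrightarrow\A^N$ is a dense open subset and $E$ is a motivic local system on $U$, then $u_{!*}E[N]$ is embeddable.
\end{theorem}

The difficulty is to turn a quotient into a subobject. Over a point there is a classical device, familiar from the theory of observable subgroups \cite{BHM}: if $V\subset W$ has rank $s$, then
\[
\det V\otimes(W/V)\subset\textstyle\bigwedge^{s+1}W.
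\]
Over a base this breaks down where $V$ is singular. We replace the tensor product by convolution on a torus, following Gabber and Loeser \cite{GL}. Convolution has a rank and a duality even for singular sheaves. The main point is to realize the exterior power, together with the inverse of the determinant, by a single complete intersection. We do this with matrices having prescribed row and column products. This is the content of Section 2.

\subsection{Specialization}

Let $\pi:\{(F,x):F(x)\neq0\}\to B$ be the family of complements of the cubics, and put
\[
\cR=R^{n+1}\pi_!\Q .
\]
For $F\neq 0$ we have $\cR_F=H^n(X_F)/H^n(\PP^{n+1})$. In particular $\cR$ restricts to $\cV$ on $B^\circ$.

\begin{theorem}\label{spec}
\leavevmode
\begin{enumerate}
\item Let $Y$ be a complete intersection of virtual dimension $d$ and let $f:Y\to\A^N$ be a morphism. There are $n,r$, a morphism $F:\A^N\to B$, and an injection $(R^{d-N}f_!\Q)(-r)\hookrightarrow F^*\cR$.
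\item The natural maps $\cR\to R^0j_*\cV$ and $\cR_F\to I(F,G)$ are injective.
\item Let $k=K$ be a finite extension of $\Q_p$ and let $\ell\neq p$. For $F\in B(K)$, $G\in B^\circ(K)$ and all sufficiently small $t\in K^\times$, the $\ell$-adic realization of $\cR_F$ embeds $G_K$-equivariantly in that of $\cV_{F+tG}$.
\end{enumerate}
\end{theorem}

This is proved in Section 3. In Section 4 we combine the two theorems.

\section{Embedding into Affine Complete Intersections}

We use the following facts about Nori motives.

\begin{enumerate}
\item[(M1)] For a quasi-projective variety $S$ in characteristic $0$ there is an abelian category $\cM(S)$ of perverse motives, whose objects have finite length. The categories $D^b\cM(S)$ have the six operations, Verdier duality $\DD$, and a constructible $t$-structure. The Betti and $\ell$-adic realizations commute with the operations, are conservative, and are exact for both $t$-structures \cite{IM,Ter,Tub}.
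\item[(M2)] For a field $k'$ embeddable in $\C$, the category $\cM(\Spec k')$ is Nori's category \cite{IM}. Every object is a subquotient of a finite sum of motives $H^i(X,D)(r)$ with $X$ affine and $X-D$ smooth \cite[Chapter 9]{HMS}.
\item[(M3)] Motives over the function field of a variety, and morphisms between them, extend to motivic local systems on a dense open subset, uniquely up to shrinking \cite{IM,Tub}.
\item[(M4)] A simple motive $M$ over a field is a pure motive in the sense of Andr\'e \cite[Chapter 10]{HMS}. Hence $M^\vee\cong M(w)$, where $w$ is its weight \cite{And}.
\end{enumerate}

A simple perverse motive $\cG$ is the intermediate extension of its restriction to a dense open subset of its support. So (M3) and (M4) show that $\DD\cG$ is a Tate twist of $\cG$. By (M1), whether a given morphism is injective or invertible can be checked in the Betti realization. Functors are derived, and $\cH^i$ denotes constructible cohomology.

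\begin{lemma}\label{basic}
\leavevmode
\begin{enumerate}
\item The complex $C_f$ lies in $\pD^{\geq0}$.
\item Let $S$ be smooth and connected of dimension $N$, and let $C\in\pD^{\geq0}(S)$. Then $\cH^iC=0$ for $i<-N$. The sheaf $\cH^{-N}C=\cH^{-N}(\pH^0C)$ has no nonzero section supported on a proper closed subset. The functor $\cH^{-N}$ is left exact on perverse objects.
\end{enumerate}
\end{lemma}

\begin{proof}
If $i$ is the inclusion of the zero locus of one function, then $i^*[-1]$ is left $t$-exact. If $f$ is affine, then $f_!$ is left $t$-exact \cite[\S4.1]{BBD}. This gives (1). For (2), an object of $\pD^{\geq0}$ on a variety $Z$ has no cohomology below degree $-\dim Z$. Apply this on $S$, and to $i^!C$ for each proper closed subset $i:Z\hookrightarrow S$.
\end{proof}

Products of complete intersections are complete intersections. So are their fibre products over an affine space, and their principal open subsets, with the expected virtual dimensions.

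We first obtain every motive as a subquotient.

\begin{proposition}\label{subquot}
Every motive over a field $k'$ embeddable in $\C$ is a subquotient of $H^d_c(Y)(r)$, for some $r$ and some complete intersection $Y$ of virtual dimension $d$.
\end{proposition}

\begin{proof}
We first check that motives with this property are closed under direct sums. Replacing $Y$ by $Y\times\Gm$ raises $d$ by $1$ and does not change $H^d_c$. Replacing $Y$ by its product with the quadric $uv=w^2-1$ raises $d$ by $2$ and twists $H^d_c$ by $\Q(-1)$. So any two presentations can be given the same $r$ and $d$. After adding variables and setting them to zero, they also lie in the same $\A^m$. If their equations are $f_i$ and $g_i$, their disjoint union is defined by $z(z-1)=0$ and $(1-z)f_i+zg_i=0$.

Apply (M2) to the dual of the given motive. It now suffices to treat $H^i(X,D)^\vee$. By resolution of singularities and excision, we may assume that $X$ is smooth and quasi-projective and that $D=D_1\cup\dots\cup D_b$ has simple normal crossings.

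Let $\sigma_a$ be the canonical section of $\cO(D_a)$. Let $p_a:X_a\to X$ be the hypersurface $uv=\sigma_a$ in the total space of $\cO(D_a)\oplus\cO$. It has the section $v=1$. Over $X-D_a$ it is a product with $\Gm$, and near $D_a$ it is a smooth pullback of $uv:\A^2\to\A^1$. Therefore
\[
p_{a*}\Q\cong\Q\oplus j_{a!}\Q(-1)[-1],
\]
where $j_a$ is the inclusion of $X-D_a$. The fibre product $W$ of the $X_a$ over $X$ is smooth, and locally it is a product of these models with a smooth variety. By the K\"unneth formula, $H^i(X,D)(-b)$ is a direct summand of $H^{d}(W)$, where $d=i+b$.

By Jouanolou's device we may assume that $W$ is affine, and we may treat its components separately. Replace $W$ by the total space of its normal bundle in an affine space. Then its tangent bundle is trivial, so its conormal bundle $I/I^2$ in a large enough affine space is free. Lift a basis of $I/I^2$ to $I$. By Nakayama's lemma, $W$ is open and closed in the complete intersection $Y_0$ defined by these lifts.

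If $d>\dim W$, then $H^d(W)=0$. Otherwise let $\Lambda$ be a general affine subspace of codimension $\dim W-d$. By the Lefschetz theorem for general hyperplane sections \cite{GM}, the map $H^d(W)\to H^d(W\cap\Lambda)$ is injective. By Poincar\'e duality, $H^d(W)^\vee$ is a quotient of $H^d_c(W\cap\Lambda)(d)$. The latter is a direct summand of $H^d_c(Y_0\cap\Lambda)(d)$.
\end{proof}

To pass from quotients to subobjects we work on a projective space. Put $P=\PP^{N+1}$ and $A=\A^{N+2}$, and let $q:A-\{0\}\to P$ be the projection. For a perverse object $\cF$ on $P$ write $\widetilde\cF=q^*\cF[1]$. We call $\cF$ \emph{conically embeddable} if $\widetilde\cF$ is a subobject of the restriction to $A-\{0\}$ of an embeddable perverse motive on $A$.

\begin{proposition}\label{key}
Let $\cF$ be a conically embeddable perverse motive supported on a hyperplane $H\subset P$. Let $\cG\subset\cF$ be a simple subobject. Then $\cF/\cG$ is conically embeddable.
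\end{proposition}

The proof uses the following theorem of Gabber and Loeser \cite{GL}; see \cite[\S5]{LMW} for complex coefficients. \emph{A simple perverse sheaf of Euler characteristic zero on a complex torus is, up to shift, a rank one local system tensored with a pullback from the quotient by a subtorus of positive dimension.} In particular, its support is stable under that subtorus.

\begin{proof}
We omit Tate twists. Fix $f:Y\to A$ with $\widetilde\cF\subset\pH^0(C)$ on $A-\{0\}$, where $C=C_f$. Since $C\in\pD^{\geq0}$ and $\DD\cG\cong\cG$, we obtain morphisms
\begin{equation}\label{three}
\widetilde\cF\to C,\qquad\widetilde\cG\to C,\qquad\widetilde{\DD\cG}\to C
\end{equation}
on $A-\{0\}$. Each is injective on $\pH^0$, and the second is the restriction of the first.

\medskip
\emph{Step 1: a fibre functor.} Consider the simple constituents of the complex Betti realization of $\cF$. Choose a Whitney stratification of $P$ adapted to all of them, and choose a point in the support of each. Let $\widetilde T\subset A$ and $T\subset P$ be the coordinate tori. After a general linear change of coordinates over $k$, we may assume the following.
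\begin{enumerate}
\item[(a)] The strata are transversal to all $T$-orbits.
\item[(b)] If $H$ has equation $\sum h_cz_c=0$, then each chosen point $z$ lies in $T$, and no proper nonempty subsum of $\sum h_cz_c$ vanishes.
\end{enumerate}
Here (a) is Kleiman's transversality theorem. Condition (b) is possible because the general linear group acts transitively on pairs consisting of a hyperplane and a point on it.

Fix a complex local system $L$ of rank one on $T$, with nontrivial monodromy around each of the $N+2$ coordinate hyperplanes. Equivalently, $L$ is nontrivial on each coordinate subtorus $\Gm\to T$.

Let $\cK$ be a subquotient of the Betti realization of $\cF$ or of $\DD\cF$. By (a), the extensions of $\cK\otimes L^{\pm1}$ from $T$ to $P$ by $!$ and by $*$ agree. By Artin vanishing, its cohomology on $T$ is concentrated in degree $0$, and is the same with or without supports. Put
\[
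\omega^\pm(\cK)=H^0_c(T,\cK\otimes L^{\pm1}).
\]
These functors are exact, and $\omega^-(\DD\cK)$ is dual to $\omega^+(\cK)$.

We claim that $\omega^+$ kills no nonzero subquotient of $\cF$. Otherwise some simple constituent has Euler characteristic zero on $T$. Its support is then stable under a one-dimensional subtorus, so the orbit of the chosen point $z$ lies in $H$. Grouping the terms of $\sum h_cz_c$ by their weights for this subtorus contradicts (b).

For $C''\in\pD^{\geq0}(A-\{0\})$ put
\[
\widetilde\omega^\pm(C'')=H^0_c(\widetilde T,C''\otimes q^*L^{\pm1}).
\]
This depends only on $\pH^0(C'')$, and it is left exact on perverse objects. We have $\widetilde\omega^\pm(\widetilde\cK)=\omega^\pm(\cK)$. Thus \eqref{three} gives injections
\begin{equation}\label{inj}
\omega^+(\cG)\subset\omega^+(\cF)\subset\widetilde\omega^+(C),\qquad
\omega^-(\DD\cG)\subset\widetilde\omega^-(C).
\end{equation}
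Put $s=\dim\omega^+(\cG)\geq1$.

\medskip
\emph{Step 2: a coevaluation.} Define $\mu:T\times P\to P\times P$ by $\mu(\rho,x)=(x,\rho x)$. Let $\mathrm{pr}:T\times P\to T$ be the projection, and put
\[
Q=\mathrm{pr}_!\,\mu^*(\cG\boxtimes\DD\cG),\qquad
Q'=\mathrm{pr}_!\,\mu^*(\DD\cG\boxtimes\cG).
\]
By (a), $\mu$ is transversal to the product stratification. Its source and target have the same dimension, so the natural map $\mu^*\to\mu^!$ is an isomorphism on these two objects. Hence $\DD Q'\cong Q$.

The stalk of $Q'$ at $1$ is $R\Gamma(P,\DD\cG\otimes\cG)$. Evaluation and the trace therefore give a morphism $Q'\to\delta_1$, where $\delta_1$ is the skyscraper at $1\in T$. Its dual is a morphism of motives
\[
\eta:\delta_1\to Q .
\]

A point of $P-T$ is fixed by a coordinate subtorus, on which $L$ is nontrivial. So $T\times(P-T)$ contributes nothing to the compactly supported cohomology of $Q\otimes L^{-1}$ or of $Q'\otimes L$. On $T\times T$ the map $\mu$ is an isomorphism, and the K\"unneth formula gives
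\begin{equation}\label{kun}
\begin{aligned}
R\Gamma_c(T,Q\otimes L^{-1})&=\omega^+(\cG)\otimes\omega^-(\DD\cG),\\
R\Gamma_c(T,Q'\otimes L)&=\omega^-(\DD\cG)\otimes\omega^+(\cG).
\end{aligned}
\end{equation}
Dualizing the second line shows that $R\Gamma(T,Q\otimes L^{-1})$ is also computed on $T\times T$. By Step 1 it agrees with the first line.

On the second line, $Q'\to\delta_1$ induces restriction to the diagonal followed by the trace. This is the Poincar\'e pairing, which is perfect. So on the first line $\eta$ induces its transpose, a nondegenerate tensor. We write it as
\begin{equation}\label{coev}
\eta(1)=\sum_{a=1}^s v_a\otimes v_a^*,
\end{equation}
where $(v_a)$ is a basis of $\omega^+(\cG)$ and $(v_a^*)$ is a basis of $\omega^-(\DD\cG)$.

\medskip
\emph{Step 3: the new complete intersection.} Give $A$ the coordinatewise product. Let $\mathbf M=A^{(s+1)^2}$ be the space of matrices $(a_{ij})_{0\leq i,j\leq s}$ with entries in $A$. Their row and column products are
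\[
x_i=\prod_ja_{ij},\qquad y_j=\prod_ia_{ij}.
\]
Using the map $(x_0,\dots,x_s,y_1,\dots,y_s):\mathbf M\to A^{2s+1}$, form the complete intersection
\[
Y'=\mathbf M\times_{A^{2s+1}}Y^{2s+1}.
\]
Let $f':Y'\to A$ be the remaining product $y_0$, and put $C'=C_{f'}$. With $\nu=(N+2)s^2$, we have
\[
C'=y_{0!}\Bigl(\bigotimes_{i=0}^sx_i^*C\otimes\bigotimes_{j=1}^sy_j^*C\Bigr)[\nu].
\]
The symmetric group $\mathfrak S_{s+1}$ acts on $Y'$ over $A$, by permuting the rows and the corresponding copies of $Y$. So it acts on $C'$.

We compute $\widetilde\omega^+(C')$. Over $y_0\in\widetilde T$, all the entries $a_{i0}$ lie in $\widetilde T$. Stratify this locus by the set of coordinates that vanish. Suppose that the $c$-th coordinate of $a_{ij}$ vanishes on a stratum, so that $j\geq1$. Scaling the $c$-th coordinate of $a_{i0}$ then leaves $x_0,\dots,x_s,y_1,\dots,y_s$ unchanged, while $y_0^*q^*L$ is nontrivial in this direction. Such a stratum contributes nothing.

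There remains the open stratum $\mathbf M^\times$, where all entries lie in $\widetilde T$. It is the product of a split torus $T_1$ of dimension $\nu$ with the torus $\widetilde T^{2s+1}$ of values $(x_0,\dots,x_s,y_1,\dots,y_s)$. On it we have
\[
y_0=x_0\cdots x_s/(y_1\cdots y_s).
\]
Hence
\begin{equation}\label{big}
\widetilde\omega^+(C')=H^\nu_c(T_1)\otimes\widetilde\omega^+(C)^{\otimes(s+1)}\otimes\widetilde\omega^-(C)^{\otimes s}.
\end{equation}
The first factor is a line. The group $\mathfrak S_{s+1}$ acts on \eqref{big} by permuting the $s+1$ middle factors, twisted by a character of order at most $2$. So there is an element $\mathbf e=\sum\pm\sigma$ of its group ring that acts on \eqref{big} as antisymmetrization of those factors.

\medskip
\emph{Step 4: the embedding.} Let $\mathbf M^\circ\subset\mathbf M$ be the open subset where the off-diagonal entries lie in $\widetilde T$ and the diagonal entries are not the zero vector. On $\mathbf M^\circ$ we have $y_j=\rho_jx_j$, where
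\[
\rho_j=\prod_{i\neq j}a_{ij}/a_{ji}\in\widetilde T,\qquad\rho_0\rho_1\cdots\rho_s=1.
\]
In particular $x_0=\rho_1\cdots\rho_s\,y_0$. The map
\[
\tau:\mathbf M^\circ\to P^s\times T^s\times(A-\{0\}),\qquad
a\mapsto\bigl((q(x_j))_{j\geq1},\,(q(\rho_j))_{j\geq1},\,y_0\bigr),
\]
is a torsor under a split torus of dimension $\nu+2s$. The lowest cohomology sheaf of $\tau_!\Q$ gives a morphism
\begin{equation}\label{bottom}
\Q\to\tau_!\Q[\nu+2s].
\end{equation}

The morphisms \eqref{three} give a morphism on $\mathbf M^\circ$
\[
x_0^*\widetilde\cF\otimes\bigotimes_{j=1}^s\bigl(x_j^*\widetilde\cG\otimes y_j^*\widetilde{\DD\cG}\bigr)
\longrightarrow\bigotimes_{i=0}^sx_i^*C\otimes\bigotimes_{j=1}^sy_j^*C .
\]
Its source is a pullback under $\tau$. Extend it by zero to $\mathbf M$, apply $y_{0!}[\nu]$, and precompose with \eqref{bottom}. The result is a morphism on $A-\{0\}$
\[
q^*(Q^{*s}*\cF)[1]\to C'.
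\]
Here $Q^{*s}*\cF$ is the direct image with compact supports, along $T^s\times P\to P$, of the complex
\[
Q(\rho_1)\otimes\dots\otimes Q(\rho_s)\otimes\cF(\rho_1\cdots\rho_sz).
\]
Since $\delta_1^{*s}*\cF=\cF$, composing with $\eta$ in each of the $s$ factors gives a morphism of motives
\[
\beta:\widetilde\cF\to C'.
\]

Over $y_0\in\widetilde T$, the subset $\mathbf M^\times\subset\mathbf M^\circ$ is the preimage of $T^s\subset P^s$. By Steps 2 and 3, the effect of $\beta$ on $\widetilde\omega^+$ can be computed on this subset. There the torsor $\tau$ is trivial, and the map is a K\"unneth product of the injections \eqref{inj} with the lowest compactly supported class of the torus. So, for a generator $\theta$ of $H^\nu_c(T_1)$,
\[
\widetilde\omega^+(\beta)(v)=\theta\otimes\sum_{a_1,\dots,a_s}
(v\otimes v_{a_1}\otimes\dots\otimes v_{a_s})\otimes(v^*_{a_1}\otimes\dots\otimes v^*_{a_s})
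\]
for $v\in\omega^+(\cF)$, by \eqref{coev}. Antisymmetrizing gives
\[
\widetilde\omega^+(\mathbf e\beta)(v)=\theta\otimes(v\wedge v_1\wedge\dots\wedge v_s)\otimes
\sum_{\sigma\in\mathfrak S_s}\operatorname{sgn}(\sigma)\,v^*_{\sigma(1)}\otimes\dots\otimes v^*_{\sigma(s)} .
\]
This vanishes exactly when $v\in\omega^+(\cG)$.

Consider the kernel of $\mathbf e\beta:\widetilde\cF\to\pH^0(C')$. Since $q$ is smooth with connected fibres, the Betti realization of this kernel is $\widetilde\cK$ for a subobject $\cK$ of $\cF$ \cite[4.2.6.2]{BBD}. By left exactness, $\omega^+(\cK)=\omega^+(\cG)$ inside $\omega^+(\cF)$. So $\omega^+$ kills $(\cK+\cG)/\cG$ and $(\cK+\cG)/\cK$, and Step 1 gives $\cK=\cG$. Therefore $\mathbf e\beta$ embeds $q^*(\cF/\cG)[1]$ in $\pH^0(C')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embed}]
Subobjects of embeddable objects are embeddable, so we consider quotients. Let $\cG\subset\cF\subset\pH^0(C_f)(r)$ on $\A^N$. Define $\iota:\A^N\to P$ by $\iota(z)=(1:z:0)$. This is an affine immersion, so $\iota_!$ is exact. The complete intersection
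\[
Y\times\Gm\to A,\qquad(y,\lambda)\mapsto\lambda\,(1,f(y),0),
\]
shows that $\iota_!\cF$ is conically embeddable. It is supported on a hyperplane. Proposition \ref{key} and induction on the length of $\iota_!\cG$ show that $\iota_!(\cF/\cG)$ is conically embeddable.

Now restrict to the hyperplane of $A$ where the first coordinate equals $1$, shift by $[-1]$, and take the direct image with compact supports to $\A^N$ by forgetting the last coordinate. This functor is left $t$-exact. It sends each complex $C_{f'}$ to a complex of the same form, and it sends $q^*\iota_!(\cF/\cG)[1]$ to $\cF/\cG$. So $\cF/\cG$ is embeddable.

For the second assertion, apply Proposition \ref{subquot} to the generic fibre of $E$, and clear denominators in the equations. By (M3), after shrinking $U$, there are $f:Y\to\A^N$ and $r$ such that $E[N]$ is a subquotient of $u^*\cF$, where $\cF=\pH^0(C_f)(r)$. Shrinking $U$ does not change $u_{!*}E[N]$.

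Choose a subobject $\cF'\subset\cF$ with a surjection $u^*\cF'\to E[N]$. The image of $\cF'$ in $\pH^0(u_*E[N])$ restricts to $E[N]$ on $U$, so it contains $u_{!*}E[N]$. Thus $u_{!*}E[N]$ is a subquotient of $\cF$, and the first assertion applies.
\end{proof}

\section{Specialization Theorems for Cubics}

We prove the three parts of Theorem \ref{spec} in order. For a scheme $Z$ over $\A^N$, write $R^i(Z)$ for the $i$-th direct image with compact supports of $\Q_Z$.

\begin{proof}[Proof of Theorem \ref{spec} (1)]
Put $e=d-N$. By means of the graph of $f$, present $Y$ in $\A^N\times\A^m$ by $c$ equations, with $m-c=e$. Introduce a new variable and a new equation for each monomial of higher degree. We may then assume that the equations have degree at most $2$ in the coordinates $z$ of $\A^m$. Homogenize them to quadratic forms $q_i(z,z_0)$ with coefficients in $\cO(\A^N)$.

Let $W\subset\A^N\times\A^{m+2}$ be defined by
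\[
uv=0,\qquad q_i(z,u+v)=0\quad(1\leq i\leq c).
\]
The involution exchanging $u$ and $v$ swaps the two disjoint open subsets $u\neq0$ and $v\neq0$, and fixes their complement. Each of these open subsets is isomorphic to $Y\times\Gm$. By Lemma \ref{basic}, $R^i(Y)=0$ for $i<e$. So the anti-invariant part of $R^{e+1}(W)$ is
\[
R^{e+1}(Y\times\Gm)=R^e(Y).
\]

Put $a=m+2$ and $b=c+1$, so that $a-b=e+1$. Write $g_1,\dots,g_b$ for the quadratic forms defining $W$. Since $H^{a-b}_c(\A^a)=0$, the boundary map
\[
R^{a-b}(W)\to R^{a-b+1}\bigl((\A^N\times\A^a)-W\bigr)
\]
is injective.

Now take $n=a+b-2$, and define a cubic form in $n+2$ variables by
\[
F=w_1g_1+\dots+w_bg_b.
\]
The affine hypersurface $Z=\{F=1\}$ is a torsor under a vector bundle of rank $b-1$ over $(\A^N\times\A^a)-W$. Hence
\begin{equation}\label{twist}
R^e(Y)(1-b)\hookrightarrow R^{n+1}(Z).
\end{equation}

The quotient of $Z$ by the scalar action of $\mu_3$ is the family of complements $\PP^{n+1}-X_F$. This action extends to the action of $\Gm$ on $Z$ with weight $1$ on $\A^a$ and weight $-2$ on the $w_i$. So it is trivial on the cohomology of the fibres. The pullback $F^*\cR\to R^{n+1}(Z)$ is therefore an isomorphism.
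\end{proof}

\begin{remark}\label{degree}
For $h\geq4$, the complement in $\PP^{n+2}$ of the hypersurface $x_0^{h-3}(F-x_0^3)=0$ is $\A^{n+2}-Z$. Its $R^{n+2}$ contains $R^{n+1}(Z)$. The other arguments do not use the degree, so all our results hold for hypersurfaces of degree $h$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{spec} (2)]
Let $S'\to B$ be a morphism from a smooth connected variety. The pullback of $\pi$ is an affine morphism whose source is smooth of dimension $\dim S'+n+1$. So the pullback of $\pi_!\Q[\dim S'+n+1]$ lies in $\pD^{\geq0}$. By Lemma \ref{basic} (2), the pullback of $\cR$ has no nonzero section supported on a proper closed subset of $S'$. Apply this to $S'=B$, and to the line $t\mapsto F+tG$.
\end{proof}

Part (3) follows from part (2) and the next lemma, applied to the same line. The lemma is a form of Kisin's local constancy theorem \cite{Kis} at a puncture. We include a proof.

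\begin{lemma}\label{puncture}
Let $K$ be a finite extension of $\Q_p$ and let $\ell\neq p$. Let $E$ be a lisse $\Q_\ell$-sheaf on a dense open subset $u:U\hookrightarrow\A^1_K$ not containing $0$. For all sufficiently small $t_0\in K^\times$, the $G_K$-representation $(R^0u_*E)_0$ embeds in $E_{t_0}$.
\end{lemma}

\begin{proof}
Choose a lattice in $E$ and a finite \'etale cover $U'\to U$ that trivializes it modulo $\ell$. The cover has a point over $K'((t^{1/e}))$ for some finite extension $K'/K$ and some $e$. Algebraic power series have a positive radius of convergence. So, after rescaling $t$ by a power of $p$, we may assume that
\[
D=\Spec\cO_K[[t]][1/pt]
\]
maps to $U$, and that the point above is defined over
\[
D'=\Spec\cO_{K'}[[t^{1/e}]][1/pt].
\]

The monodromy of $E$ on $D'$ is a pro-$\ell$ group. The scheme $D'$ is the complement of a normal crossing divisor in the spectrum of a complete regular local ring. By Abhyankar's lemma \cite[XIII, \S5]{SGA1}, each Galois cover of $D'$ of $\ell$-power degree is split by enlarging $K'$ and $e$.

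Hence $\pi_1(D)$ acts on $E$ through the Galois group $\Gamma$ of the tower of all such schemes $D'$. This group is an extension
\[
1\to\widehat\Z(1)\to\Gamma\to G_K\to1,
\]
and the morphism $\Spec K((t))\to D$ identifies it with the absolute Galois group of $K((t))$. Thus $(R^0u_*E)_0$ is the space of $\widehat\Z(1)$-invariants, with its action of $G_K$.

A nonzero $t_0$ in the maximal ideal of $\cO_K$ defines a $K$-point of $D$, and so a section $G_K\to\Gamma$. The fibre $E_{t_0}$ is the restriction of the representation along this section. The action on the $\widehat\Z(1)$-invariants does not depend on the section, which proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{main}}

Embed $S$ as a closed subvariety of some $\A^N$. We first extend $M$ to an \'etale neighbourhood of $S$.

Since $S$ is smooth and affine, its normal bundle can be realized as a subbundle of $S\times\A^N$ complementary to the tangent bundle. Addition defines a map from its total space to $\A^N$, which is \'etale along the zero section. Let $W$ be a principal open neighbourhood of the zero section on which this map is \'etale. We obtain an affine \'etale morphism $\varepsilon:W\to\A^N$ and a retraction $\varrho:W\to S$.

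Put $M'=\varepsilon_!\varrho^*M$. The zero section is open and closed in $W\times_{\A^N}S$. Hence $M$ is a direct summand of $M'|_S$.

Let $u:U\hookrightarrow\A^N$ be a dense open subset over which $\varepsilon$ is finite, and put $E=M'|_U$. This is a motivic local system. Since $\varepsilon$ is affine and \'etale, $M'[N]$ is perverse. So Lemma \ref{basic} (2) gives an injection
\[
M'\hookrightarrow R^0u_*E=\cH^{-N}(u_{!*}E[N]).
\]
By Theorem \ref{embed}, the object $u_{!*}E[N]$ embeds in $\pH^0(C_f)(r_1)$, for some $r_1$ and some complete intersection $f:Y\to\A^N$ of virtual dimension $d$. Applying $\cH^{-N}$ gives
\[
M'\hookrightarrow(R^{d-N}f_!\Q)(r_1).
\]
Now apply Theorem \ref{spec} (1) and restrict to $S$. We obtain $n$, $r$, a morphism $F:S\to B$, and an injection
\begin{equation}\label{final}
M(-r)\hookrightarrow F^*\cR .
\end{equation}
Both assertions of Theorem \ref{main} follow from \eqref{final} and Theorem \ref{spec} (2). \qed

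\begin{proof}[Proof of Corollary \ref{padic}]
Choose an embedding of $K$ in $\C$. Combine \eqref{final}, for $S=\Spec K$, with Theorem \ref{spec} (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{periods}]
Apply \eqref{final} to $M^\vee$ and dualize. A Tate twist of $M$ is then a quotient of $H^{n+1}(\PP^{n+1}-X_F)$. So every period of $M$ is a power of $2\pi i$ times a period of this cohomology group. Since $\PP^{n+1}-X_F$ is smooth and affine of dimension $n+1$, each de Rham class is represented by a form of top degree. Each rational homology class is a rational multiple of a closed cycle, and the multiple can be absorbed in the form.
\end{proof}

\begin{remark}\label{complete}
The base cannot in general be complete. Let $S$ be a smooth projective curve, let $F:S\to\PP(B)$ be nonconstant, and let $M\neq0$ be a local system on $S$. The total space $Z$ of the complements $\PP^{n+1}-X_{F(s)}$ is the complement of an ample divisor in $S\times\PP^{n+1}$. So it is smooth and affine of dimension $n+2$, and
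\[
\operatorname{Hom}(M,F^*\cR)=H^{n+1}_c(Z,M^\vee)=0
\]
in the Betti realization.

The same holds for $R^0j_*\cV$ in place of $\cR$, because the two sheaves agree on $\PP(B)$. Indeed, by the decomposition theorem the $n$-th direct image for the universal cubic is the direct sum of $R^0j_*\cV$, a constant sheaf coming from $\PP^{n+1}$, and sheaves supported on the discriminant. The last vanish by Theorem \ref{spec} (2). Thus only geometrically constant local systems on $S$ can be embedded.
\end{remark}

\begin{remark}
Smooth cubics satisfy the weight-monodromy conjecture by Scholze's theorem \cite{Sch}. If the embedding of Corollary \ref{padic} could always be chosen split for pure $M$, the conjecture would follow for all smooth projective varieties. Our construction does not give a splitting, and we make no claim about this.
\end{remark}

\end{document}
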